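\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\SL}{\operatorname{SL}}

\numberwithin{equation}{section}

\begin{document}

\title[Convolution norms and $C^*$-completions]{Convolution norms, property (T), and the canonical surjection for a Gelfand pair}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Larsen and Palma proved that two natural $C^*$-completions of the Hecke algebra, namely the enveloping $C^*$-algebra of its $L^1$-completion and a corner of the full group $C^*$-algebra, are different for a simple $\mathfrak{p}$-adic group of rank at least $2$ with a good maximal compact subgroup. Their proof rests on Satake's theory of spherical functions. We give a short proof in which that theory is replaced by an elementary fact: for any Gelfand pair $(G,U)$ with $U$ compact open, the $L^r$-convolution norm is additive and multiplicative on nonnegative biinvariant functions. The proof shows that the two completions differ whenever $G$ is non-compact and has property (T).
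\end{abstract}

\maketitle

\section{Introduction}

Hecke algebras became a subject in operator algebras through the work of Bost and Connes, \cite{BC}. Unlike a group algebra, a Hecke algebra may fail to have a universal $C^*$-completion, as Hall discovered for $(\SL_2(\Qp),\SL_2(\Zp))$, \cite{hall}. For a locally compact group $G$ with a compact open subgroup $U$, two large completions are nevertheless always available. They were studied by Tzanev, \cite{tzanev}, and by Kaliszewski, Landstad and Quigg, \cite{KLQ}, and are related by a canonical surjection
\[
\Pi: C^*(L^1(G,U))\longrightarrow p_0C^*(G)p_0,
\]
where $p_0$ is the characteristic function of $U$.

The question of when $\Pi$ has a kernel appears in \cite{KLQ}, together with an unpublished claim of Tzanev that it does for $\operatorname{PSL}_3(\Qp)$. Palma gave an example in rank one, \cite{palma}. Larsen and Palma then proved that $\Pi$ is not injective when $G$ is a simple algebraic group of rank at least $2$ over a $\mathfrak{p}$-adic field and $U$ is a good maximal compact subgroup, \cite[Corollary 5.3]{LP}. Their strategy, for which they credit a suggestion of Landstad, is to play property (T) against a family of bounded $*$-spherical functions tending to $1$. The family is taken from Satake's parametrisation, \cite{satake}. The Weyl group functional equation shows that its members are $*$-spherical, the affine Weyl group shows that they are distinct, and the three-lines theorem shows that they are bounded. Property (T) is then transported to the corner by means of the Fell topology and a Morita equivalence.

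We keep the strategy of \cite{LP} but need none of these tools. For a nonnegative biinvariant function $f$, let $N_r(f)$ be the norm of convolution by $f$ on biinvariant functions in $L^r(G)$. Using only the commutativity of the Hecke algebra, the triangle inequality and the binomial theorem, we show that $N_r$ is the restriction of a $*$-character of $L^1(G,U)$, see Theorem~\ref{thm:character}. Since the character is a norm, its boundedness and its behaviour as $r\to1$ are immediate. Property (T) produces a gap in the spectrum of a single element of $p_0C^*(G)p_0$, and for $r$ close to $1$ the value of $N_r$ at that element falls into the gap.

It follows that $\Pi$ has a kernel for every Gelfand pair in which $G$ is non-compact and has property (T), see Theorem~\ref{thm:main}. The result of Larsen and Palma is contained in Corollary~\ref{cor:algebraic}. As in \cite{LP}, we quote Kazhdan's theorem to know that the groups in question have property (T). The same estimate also gives the non-isolation of the trivial representation, \cite[Theorem 5.2]{LP}, now for every non-compact $G$, see Theorem~\ref{thm:not-isolated}.

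The link between convolution norms and spherical functions is not new. For semisimple groups, Herz computed the $L^r$-convolution norm of a nonnegative biinvariant function as an integral against a spherical function, using the Iwasawa decomposition, \cite{herz}. For $r=2$, a corresponding positive character exists on every commutative hypergroup by work of Voit, \cite{voit}. Monod showed that every Gelfand pair has an Iwasawa decomposition, and so has a Harish-Chandra family of spherical functions, \cite{monod}. Carter and White use members of that family which are not positive definite to disprove the Wiener property, \cite{CW}. What we add is a direct proof that the norm is a $*$-character, for which we know no earlier source, and its application to $\Pi$. No result from these papers is used below.

\section{Generalities about Gelfand pairs}

Throughout, $G$ is a unimodular locally compact group, $U$ is a compact open subgroup, and Haar measure $\mu$ is normalised by $\mu(U)=1$. The \emph{Hecke algebra} $\Hh=\Hh(G,U)$ consists of the compactly supported $U$-biinvariant functions on $G$, with the operations
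\begin{align*}
(f*h)(x)&=\sum_{zU\in G/U}f(z)h(z^{-1}x)=\int_G f(xy)h(y^{-1})\,d\mu(y),\\
f^*(x)&=\overline{f(x^{-1})}.
\end{align*}
Its unit is $p_0=\chi_U$. We always assume that $(G,U)$ is a \emph{Gelfand pair}, that is, that $\Hh$ is commutative.

We write $\Hh_+$ for the set of pointwise nonnegative functions in $\Hh$. It is closed under sums, convolution, the involution, and the pointwise powers $a\mapsto a^s$ for $s>0$. The functions
\[
T_g=\mu(UgU)^{-1}\chi_{UgU},
\]
one for each double coset, form a basis of $\Hh$, and their nonnegative linear combinations make up $\Hh_+$. Note that $T_g^*=T_{g^{-1}}$ and $\|T_g\|_1=1$.

Let $L^1(G,U)$ be the closure of $\Hh$ in $L^1(G)$, and let $A=C^*(L^1(G,U))$ be its enveloping $C^*$-algebra, which is unital and commutative. The inclusion $L^1(G,U)\subseteq p_0C^*(G)p_0$ extends to the \emph{canonical surjection} $\Pi:A\to p_0C^*(G)p_0$. The \emph{trivial character} of $A$ is the one given on $\Hh$ by $f\mapsto\int_G f\,d\mu$.

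If $\pi$ is a unitary representation of $G$, its integrated form is also denoted by $\pi$. The operator $\pi(p_0)$ is the projection onto the $U$-fixed vectors, and
\begin{equation}\label{eq:Tg}
\pi(T_g)=\pi(p_0)\pi(g)\pi(p_0).
\end{equation}
The left regular representation $\lambda$ satisfies $\lambda(f)\xi=f*\xi$. When $G$ is non-compact, $\lambda$ has no nonzero invariant vector, because $\mu(G)=\infty$.

\section{Characters from convolution norms}

\begin{df}
For $1\leq r\leq 2$ and $f\in\Hh_+$, put
\[
N_r(f)=\sup\{\|f*a\|_r : a\in\Hh_+,\ \|a\|_r=1\}.
\]
\end{df}

Clearly $N_r$ is positively homogeneous, monotone for the pointwise order, subadditive and submultiplicative. The choice $a=p_0$ and Young's inequality give
\begin{equation}\label{eq:bounds}
\|f\|_r\leq N_r(f)\leq\|f\|_1.
\end{equation}
In particular $N_r(p_0)=1$. The involution preserves $\Hh_+$ and, by unimodularity, the norm $\|\cdot\|_r$. Commutativity gives $(f*a)^*=f^**a^*$, and therefore
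\begin{equation}\label{eq:symmetric}
N_r(f^*)=N_r(f).
\end{equation}

The next lemma is the main step. Its use of the triangle inequality is in the spirit of Herz's majorisation principle, \cite{herz}, and passing from products to sums by a binomial expansion is a device familiar from Strassen's theory of asymptotic spectra, \cite{strassen}.

\begin{lemma}\label{lem:key}
For all $f,h\in\Hh_+$ we have
\[
N_r(f*h)=N_r(f)N_r(h)\quad\text{and}\quad N_r(f+h)=N_r(f)+N_r(h).
\]
\end{lemma}

\begin{proof}
In both cases only the inequality $\geq$ needs proof. For $a,b\in\Hh_+$ define
\[
a\diamond b=(a^r*b^r)^{1/r}\in\Hh_+.
\]
Then $a\diamond b=b\diamond a$, since $\Hh$ is commutative, and $\|a\diamond b\|_r=\|a\|_r\|b\|_r$, since the integral is multiplicative under convolution. We claim that, pointwise,
\begin{equation}\label{eq:diamond}
f*(a\diamond b)\geq (f*a)\diamond b.
\end{equation}
Indeed, set $v_x(y)=a(xy)b(y^{-1})$, so that $(a\diamond b)(x)=\|v_x\|_r$. By the triangle inequality in $L^r(G)$,
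\[
\bigl(f*(a\diamond b)\bigr)(x)=\sum_{zU\in G/U}f(z)\,\|v_{z^{-1}x}\|_r
\geq\Bigl\|\sum_{zU\in G/U}f(z)\,v_{z^{-1}x}\Bigr\|_r.
\]
The function in the last norm is $y\mapsto(f*a)(xy)\,b(y^{-1})$, so this norm equals $((f*a)\diamond b)(x)$, as claimed.

Since $\diamond$ is commutative, \eqref{eq:diamond} may be applied to either factor. Hence
\[
f*h*(a\diamond b)\geq f*\bigl(a\diamond(h*b)\bigr)\geq(f*a)\diamond(h*b).
\]
If $\|a\|_r=\|b\|_r=1$, taking norms gives $N_r(f*h)\geq\|f*a\|_r\|h*b\|_r$. The supremum over $a$ and $b$ yields the first identity.

Now expand the $n$-th convolution power of $f+h$ by the binomial theorem. It dominates each of its terms, so monotonicity and the first identity give
\[
N_r(f+h)^n\geq\binom nk N_r(f)^kN_r(h)^{n-k}\qquad(0\leq k\leq n).
\]
Summing over $k$, we get $(n+1)N_r(f+h)^n\geq(N_r(f)+N_r(h))^n$. Take $n$-th roots and let $n\to\infty$.
\end{proof}

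\begin{thm}\label{thm:character}
For each $1\leq r\leq2$ there is a character $\tau_r$ of $A$ which agrees with $N_r$ on $\Hh_+$.
\end{thm}

\begin{proof}
Define $\tau_r$ on $\Hh$ by linearity and $\tau_r(T_g)=N_r(T_g)$. As $N_r$ is additive and positively homogeneous, $\tau_r=N_r$ on $\Hh_+$. Since $\Hh_+$ spans $\Hh$, Lemma~\ref{lem:key} and \eqref{eq:symmetric} show that $\tau_r$ is a unital $*$-homomorphism. By \eqref{eq:bounds} we have $|\tau_r(f)|\leq N_r(|f|)\leq\|f\|_1$ for $f\in\Hh$. So $\tau_r$ extends to a $*$-homomorphism on $L^1(G,U)$, and hence to $A$.
\end{proof}

By \eqref{eq:bounds}, $\tau_1$ is the trivial character. The following estimate shows how the other $\tau_r$ approach it.

\begin{prop}\label{prop:approach}
Let $f\in\Hh_+$ satisfy $\|f\|_1=1$ and $\|\lambda(f)\|<1$. Then $\tau_r(f)<1$ for $1<r\leq2$, and $\tau_r(f)\to1$ as $r\to1$.
\end{prop}

\begin{proof}
The function $f$ has compact support and finitely many values, so $\|f\|_r\to\|f\|_1=1$ as $r\to 1$. The second assertion thus follows from \eqref{eq:bounds}.

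The first is an instance of the Riesz--Thorin theorem, which for positive operators reduces to H\"older's inequality. Put $\theta=2-2/r\in(0,1]$, and let $a\in\Hh_+$ with $\|a\|_r=1$. Since $a=(a^r)^{1-\theta}(a^{r/2})^{\theta}$, H\"older's inequality gives $f*a\leq(f*a^r)^{1-\theta}(f*a^{r/2})^\theta$ pointwise. Applying it once more, and using $\|a^r\|_1=\|a^{r/2}\|_2=1$, we obtain
\[
\|f*a\|_r\leq\|f*a^r\|_1^{1-\theta}\,\|f*a^{r/2}\|_2^{\theta}\leq\|\lambda(f)\|^\theta.
\]
Hence $\tau_r(f)\leq\|\lambda(f)\|^\theta<1$.
\end{proof}

\section{Property (T) and the kernel of the canonical surjection}

The group $G$ has \emph{property (T)} if there are a compact set $Q\subseteq G$ and $\varepsilon\in(0,1]$ such that
\[
\sup_{g\in Q}\|\pi(g)\xi-\xi\|\geq\varepsilon
\]
whenever $\pi$ is a unitary representation without nonzero invariant vectors and $\xi$ is a unit vector, see \cite[\S1.1]{BdHV}. We use the standard translation of this property into a spectral gap for an averaging operator, cf.\ \cite{HRV}. For a nonempty finite set $F\subseteq G$, let
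\[
f_F=\frac1{4|F|}\sum_{g\in F}\bigl(2p_0+T_g+T_{g^{-1}}\bigr).
\]
This is a self-adjoint element of $\Hh_+$ with $\|f_F\|_1=1$.

\begin{thm}\label{thm:main}
Let $(G,U)$ be a Gelfand pair with $U$ compact open. If $G$ is non-compact and has property (T), then the canonical surjection
\[
\Pi:C^*(L^1(G,U))\longrightarrow p_0C^*(G)p_0
\]
is not injective.
\end{thm}

\begin{proof}
Take $Q$ and $\varepsilon$ as above, and choose a nonempty finite set $F$ with $Q\subseteq FU$. Put $f=f_F$ and $c=1-\varepsilon^2/(4|F|)\in(0,1)$.

Let $\pi$ be a unitary representation without nonzero invariant vectors, and let $\xi$ be a $U$-fixed unit vector. Then $\|\pi(g)\xi-\xi\|\geq\varepsilon$ for some $g\in F$. By \eqref{eq:Tg},
\[
\langle\pi(f)\xi,\xi\rangle=1-\frac1{4|F|}\sum_{g\in F}\|\pi(g)\xi-\xi\|^2\in[0,c].
\]
As $\pi(f)=\pi(p_0)\pi(f)\pi(p_0)$, we get $0\leq\pi(f)\leq c$. An arbitrary unitary representation is the direct sum of a representation of this kind and a trivial one, and on the latter $f$ acts as the identity. Therefore the spectrum of $\Pi(f)$ is contained in $[0,c]\cup\{1\}$.

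Since $G$ is non-compact, the bound above applies to $\lambda$ and gives $\|\lambda(f)\|\leq c$. By Proposition~\ref{prop:approach}, we have $c<\tau_r(f)<1$ for all $r>1$ close enough to $1$. Let $\varphi$ be a continuous function on $\mathbb{R}$ which is positive on $(c,1)$ and zero elsewhere. The element $\varphi(f)$ of $A$ satisfies
\[
\Pi(\varphi(f))=\varphi(\Pi(f))=0\quad\text{and}\quad\tau_r(\varphi(f))=\varphi(\tau_r(f))>0.
\]
It is thus a nonzero element of the kernel of $\Pi$.
\end{proof}

\begin{rem}
In the terminology of \cite{LP}, the function $\omega_r(g)=N_r(T_g)$ is the bounded $*$-spherical function corresponding to $\tau_r$. For $r$ as in the proof, $\omega_r$ is not positive definite. Otherwise it would be a coefficient of a unitary representation, and $\tau_r$ would vanish on the kernel of $\Pi$.
\end{rem}

The next theorem extends \cite[Theorem 5.2]{LP} and is not needed for Corollary~\ref{cor:algebraic}. It does not assume property (T). Compact groups must be excluded, since for them $A$ is finite-dimensional.

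\begin{thm}\label{thm:not-isolated}
Let $(G,U)$ be a Gelfand pair with $U$ compact open and $G$ non-compact. Then the trivial character is not isolated in the spectrum of $C^*(L^1(G,U))$.
\end{thm}

\begin{proof}
Identify $A$ with $C(\widehat A)$. On $\widehat A$ the hull-kernel topology is the weak$^*$-topology, and the $T_g$ span a dense subspace of $A$. So if $\tau_1$ is isolated, there are a nonempty finite set $F\subseteq G$ and $\varepsilon\in(0,1]$ such that each character $\tau\neq\tau_1$ has $|\tau(T_g)-1|\geq\varepsilon$ for some $g\in F$. Put $f=f_F$ and $c=1-\varepsilon^2/(4|F|)$. We have $|\tau(T_g)|\leq1$, and $|z-1|^2\leq2-2\operatorname{Re}z\leq4$ for $|z|\leq1$. Hence
\begin{equation}\label{eq:gap}
\tau(f)=1-\frac1{4|F|}\sum_{g\in F}\bigl(2-2\operatorname{Re}\tau(T_g)\bigr)\in[0,c]\quad\text{for }\tau\neq\tau_1.
\end{equation}

Let $e\in A$ be the characteristic function of $\{\tau_1\}$. Then $0\leq f\leq cp_0+e$ in the $C^*$-algebra $A$, and $T_ge=e$ for all $g\in G$. Any $\xi$ in the range of $\lambda(\Pi(e))$ is $U$-fixed and satisfies
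\[
\langle\lambda(g)\xi,\xi\rangle=\langle\lambda(T_g)\xi,\xi\rangle=\|\xi\|^2\qquad(g\in G).
\]
Such a $\xi$ is $G$-invariant, hence zero. Thus $\lambda(\Pi(e))=0$, and so $\|\lambda(f)\|\leq c$. Proposition~\ref{prop:approach} now provides an $r$ with $c<\tau_r(f)<1$. This is incompatible with \eqref{eq:gap} and $\tau_1(f)=1$.
\end{proof}

We finally turn to algebraic groups. Kazhdan's theorem, \cite{kazhdan}, in the form given in \cite[Theorem 1.6.1]{BdHV}, states that if $\mathbf G$ is a connected almost $\mathfrak K$-simple algebraic group of $\mathfrak K$-rank at least $2$ over a local field $\mathfrak K$, then $\mathbf G(\mathfrak K)$ has property (T). Such a group is non-compact, since it contains the $\mathfrak K$-points of a nontrivial split torus as a closed subgroup. Theorem~\ref{thm:main} therefore gives the following.

\begin{cor}\label{cor:algebraic}
Let $\mathfrak K$ be a non-archimedean local field, and let $G$ be the group of $\mathfrak K$-points of a connected almost $\mathfrak K$-simple algebraic group of $\mathfrak K$-rank at least $2$. For every compact open subgroup $U$ such that $(G,U)$ is a Gelfand pair, the canonical surjection
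\[
C^*(L^1(G,U))\longrightarrow p_0C^*(G)p_0
\]
is not injective.
\end{cor}

This contains \cite[Corollary 5.3]{LP}, where $\mathfrak K$ is a finite extension of $\Qp$ and $(G,U)$ is a Gelfand pair satisfying Satake's conditions (I) and (II). In particular it applies to $(\SL_n(\Qp),\SL_n(\Zp))$ for $n\geq3$. That pair is a Gelfand pair by Gelfand's classical argument: every double coset contains a diagonal matrix, so transposition induces an anti-automorphism of $\Hh$ which is the identity. For simple Lie groups of higher rank, a related result is due to Valette, \cite{valette}, as is pointed out in \cite{LP}.

\begin{thebibliography}{99}

\bibitem{BdHV} B. Bekka, P. de la Harpe and A. Valette, \emph{Kazhdan's property (T)}, New Mathematical Monographs 11, Cambridge University Press, 2008.

\bibitem{BC} J.-B. Bost and A. Connes, \emph{Hecke algebras, type III factors and phase transitions with spontaneous symmetry breaking in number theory}, Selecta Math. (N.S.) \textbf{1} (1995), 411--457.

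\bibitem{CW} M. Carter and J. T. White, \emph{Non-Wiener groups with a Gelfand pair}, preprint, 2026, arXiv:2602.20364.

\bibitem{hall} R. W. Hall, \emph{Hecke $C^*$-algebras}, Ph.D. thesis, The Pennsylvania State University, 1999.

\bibitem{HRV} P. de la Harpe, A. G. Robertson and A. Valette, \emph{On the spectrum of the sum of generators of a finitely generated group}, Israel J. Math. \textbf{81} (1993), 65--96.

\bibitem{herz} C. Herz, \emph{Sur le ph\'enom\`ene de Kunze--Stein}, C. R. Acad. Sci. Paris S\'er. A \textbf{271} (1970), 491--493.

\bibitem{KLQ} S. Kaliszewski, M. B. Landstad and J. Quigg, \emph{Hecke $C^*$-algebras, Schlichting completions and Morita equivalence}, Proc. Edinb. Math. Soc. (2) \textbf{51} (2008), 657--695.

\bibitem{kazhdan} D. A. Kazhdan, \emph{Connection of the dual space of a group with the structure of its closed subgroups}, Funct. Anal. Appl. \textbf{1} (1967), 63--65.

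\bibitem{LP} N. S. Larsen and R. Palma, \emph{Positive definite $*$-spherical functions, property (T) and $C^*$-completions of Gelfand pairs}, Math. Proc. Cambridge Philos. Soc. \textbf{160} (2016), 77--93, arXiv:1405.1540.

\bibitem{monod} N. Monod, \emph{Gelfand pairs admit an Iwasawa decomposition}, Math. Ann. \textbf{378} (2020), 605--611.

\bibitem{palma} R. Palma, \emph{Quasi-symmetric group algebras and $C^*$-completions of Hecke algebras}, in: Operator Algebra and Dynamics, Springer Proc. Math. Stat. 58, Springer, 2013, arXiv:1210.3807.

\bibitem{satake} I. Satake, \emph{Theory of spherical functions on reductive algebraic groups over $\mathfrak p$-adic fields}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{18} (1963), 5--69.

\bibitem{strassen} V. Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. \textbf{384} (1988), 102--152.

\bibitem{tzanev} K. Tzanev, \emph{Hecke $C^*$-algebras and amenability}, J. Operator Theory \textbf{50} (2003), 169--178.

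\bibitem{valette} A. Valette, \emph{Minimal projections, integrable representations and property (T)}, Arch. Math. (Basel) \textbf{43} (1984), 397--406.

\bibitem{voit} M. Voit, \emph{Positive characters on commutative hypergroups and some applications}, Math. Z. \textbf{198} (1988), 405--421.

\end{thebibliography}

\end{document}
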